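\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}

\title{The multipartite entanglement wedge cross section and its Markov gap in GMMG/GCFT flat holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the entanglement wedge cross section (EWCS) of flat space generalized minimal massive gravity (GMMG) from two boundary intervals to any number $n$. We prove that the cross section has a unique extremum and compute it in closed form, at all cross ratios and in locally flat Bondi geometries with arbitrary mass and angular momentum aspects. We then determine when it obeys a Markov gap bound. For $c_L=0$, the inequality $2E_W\ge I$ fails whenever the mutual information $I$ is positive. For $c_L>0$, the bound $2E_W-I\ge\frac{c_L}{3}\log2$ holds throughout a closed cut of null infinity if and only if the interval entropies on that cut are strongly subadditive. This is also equivalent to monotonicity of $E_W$. On such cuts the $n$-party gap is at least $n\kappa c_L/6$, where $\kappa\approx0.682$. For $n\ge3$ this constant is within $2\%$ of optimal and cannot be raised to $\log2\approx0.693$.
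\end{abstract}

\noindent Keywords: Entanglement wedge cross section, GMMG, multipartite mixed state, Markov gap, strong subadditivity.

\tableofcontents

\section{Introduction}

Entanglement entropy does not isolate the correlations between the parts of a mixed state. In AdS/CFT these correlations are probed by the entanglement wedge cross section $E_W$ \cite{TU}, which is half the reflected entropy \cite{DF}. Umemoto and Zhou defined a cross section $\Delta_W$ for any number of parties \cite{UZ}, and multipartite reflected entropies dual to it were constructed in \cite{BC,CQZ}. The difference $2E_W-I$ is called the Markov gap. Hayden, Parrikar and Sorce bounded it below by a universal constant in time-symmetric states of pure $AdS_3$ gravity \cite{HPS}.

In three dimensional flat holography the boundary theory is a Galilean conformal field theory ($GCFT_2$) with central charges $c_L$ and $c_M$. The entropy of an interval \cite{BBGR} is reproduced by a swing surface \cite{JSW,HR,AJSZ}. Basu, Chandra, Raj and Sengupta constructed the two-interval EWCS in Einstein gravity and in topologically massive gravity (TMG) \cite{BCRS}. Setare and Koohgard carried it over to GMMG, and evaluated it for two nearby intervals in the vacuum and at finite temperature \cite{SK}. The two-interval result has been matched with the reflected entropy \cite{RE1,RE2} and with the balanced partial entanglement \cite{CNWZ,Basu}.

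These works leave two questions open. The first is what happens for more than two parties. The second is whether the flat EWCS obeys the inequalities expected of a correlation measure. For adjacent intervals the gap is a constant proportional to $c_L$ \cite{CNWZ,Basu}. On this basis Basu proposed a flat analogue of the bound of \cite{HPS}, phrased in terms of a crossing partial entanglement \cite{Basu}. On the other hand, Liu pointed out that the flat mixed state measures can be negative \cite{Liu}.

We address both questions. Theorem~\ref{th1} gives the $n$-party cross section in closed form. Theorem~\ref{th2} writes its Markov gap exactly in terms of boundary entropies. Theorem~\ref{th3} identifies the cuts of null infinity on which the two-party gap bound and monotonicity hold, and proves a nearly sharp gap bound on these cuts for every $n$. The AdS inequalities do not give these results by contraction. The term proportional to $c_M$ is the \emph{derivative} of a hyperbolic length, and inequalities do not survive differentiation.

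Our physical inputs are the swing surface entropy and the worldline action used in \cite{BCRS,SK}. For $n\ge3$ we also have to specify the curves on which this action is extremized. That is a prescription, which we motivate geometrically but do not derive from a replica calculation. The statements about two intervals concern the established EWCS and do not depend on it.

In section~\ref{sec2} we set up and solve the extremal problem. In section~\ref{sec3} we study the Markov gap, in the vacuum and at finite temperature. Section~\ref{sec4} contains our conclusions, and appendix~\ref{app} compares the GMMG and TMG actions.

\section{Multipartite EWCS in asymptotically flat space GMMG}\label{sec2}

\subsection{Multipartite EWCS in AdS/CFT}

Take $n\ge2$ disjoint intervals $A_1,\dots,A_n$, separated by gaps $C_1,\dots,C_n$. With indices modulo $n$, we label the endpoints by
\begin{equation}
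C_i=(t_i^-,t_i^+),\qquad A_i=[t_i^+,t_{i+1}^-].
\end{equation}
On a static slice of $AdS_3$, the connected entanglement wedge is bounded by the $n$ geodesics that span the gaps. In this phase $4G\Delta_W$ is the least perimeter of a polygon with one vertex on each geodesic \cite{UZ}. For $n=2$ the polygon runs twice along one segment, so $\Delta_W=2E_W$. When copies of the wedge are glued along the geodesics, the polygon unfolds into a smooth geodesic \cite{DF,BC,CQZ}.

The multipartite mutual information of the connected phase is
\begin{equation}\label{I}
I=\sum_iS(A_i)-\sum_iS(C_i).
\end{equation}
We call $\Delta_W-I$ the Markov gap. (A different multipartite gap, built from multiway cuts, is studied in \cite{IMN}.) For two intervals in $AdS_3$ it is at least $\frac{2c}{3}\log2$ \cite{HPS}.

\subsection{Flat geometries and the worldline action in GMMG}

The central charges of flat GMMG are \cite{SK}
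\begin{equation}\label{cc}
c_L=\frac{3}{\mu G},\qquad c_M=-\frac3G\Big(\sigma+\frac{\alpha H}{\mu}+\frac F{m^2}\Big).
\end{equation}
The couplings enter only through these two numbers (appendix~\ref{app}), so our results also apply to TMG and Einstein gravity. We assume $c_M\neq0$.

The locally flat solutions in Bondi gauge are \cite{BT}
\begin{equation}\label{bondi}
ds^2=M(\phi)\,du^2-2\,du\,dr+\big(J(\phi)+uM'(\phi)\big)\,du\,d\phi+r^2d\phi^2 .
\end{equation}
As in \cite{GPR}, we map their boundary to the plane by
\begin{equation}\label{unif}
t=f(\phi),\quad x=f'(\phi)\big(u+g(\phi)\big),\qquad
\{f,\phi\}=-\frac M2,\quad J=-2g'''+2Mg'+M'g .
\end{equation}
We require $f$ to be finite and increasing on a range of $\phi$ that contains the intervals. We do not consider cross sections that wind around a horizon or a conical defect.

To extend this map to the bulk, work in $\mathbb R^{1,2}$ with signature $(-,+,+)$ and put
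\begin{equation}
k(t)=\tfrac12(1+t^2,\,1-t^2,\,2t),\qquad \hat k(\phi)=k(f(\phi))/f'(\phi).
\end{equation}
Define $X(u,r,\phi)$ by $-\hat k\cdot X=u+g$, $-\hat k'\cdot X=g'$ and $-\hat k''\cdot X=r+g''$. The nonzero products of the basis vectors are $\hat k'^2=1$, $\hat k\cdot\hat k''=-1$ and $\hat k''^2=-M$. Together with $\hat k'''=M\hat k'+\frac12M'\hat k$, they show that $dX^2$ equals (\ref{bondi}). The null ray ending at the boundary point $(t,x)$ therefore lies in the null plane
\begin{equation}\label{plane}
-k(t)\cdot X=x .
\end{equation}

The planes of the two ends of $C_i$ meet in a spacelike line $b_i$. This line contains the bench of the swing surface of $C_i$ \cite{JSW,HR}, and we call it the bench. The entropy of an interval with ends $1,2$ is \cite{BBGR,JSW,GPR}
\begin{equation}\label{S}
S_{12}=\frac{c_L}6\log|t_{12}|+\frac{c_M}6\frac{x_{12}}{t_{12}}=\K\log|t_{12}|,\qquad
\K=\frac{c_L+c_M\D}6,\qquad \D=\sum_jx_j\frac{\partial}{\partial t_j}.
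\end{equation}
We have dropped terms that depend on one endpoint only, since they cancel in every combination used below. Under a M\"obius change of $t$, the coordinate $x$ transforms as a vector field.

The worldline action assigns $(c_ML+c_L\Delta\eta)/12$ to a segment of length $L$ whose normal frame is boosted by $\Delta\eta$ \cite{CDIP,HR,BCRS,SK}. We apply it to a \emph{framed polygon}. This consists of a point $X_i$ on each bench $b_i$, together with a future unit timelike vector $v_i$ normal to $b_i$. With $(U\times V)\cdot W=\det(U,V,W)$, set
\begin{equation}\label{sides}
\cosh\Delta\eta_i=-v_i\cdot v_{i+1},\qquad
w_i=\frac{v_i\times v_{i+1}}{\sinh\Delta\eta_i},\qquad
L_i=w_i\cdot(X_{i+1}-X_i).
\end{equation}
The unit vector $w_i$ is normal to both $v_i$ and $v_{i+1}$, so it is the direction of side $i$. The number $L_i$ is the signed length travelled in that direction. We define
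\begin{equation}\label{def}
\Delta_W=\operatorname*{ext}_{X_i,\,v_i}\ \sum_{i=1}^n\Big(\frac{c_M}{12}L_i+\frac{c_L}{12}\Delta\eta_i\Big).
\end{equation}
We show below that (\ref{def}) is twice the EWCS of \cite{BCRS,SK} when $n=2$. We also show that, for every $n$, its extremum unfolds into a smooth geodesic, as in AdS.

\begin{theorem}\label{th1}
For any $n\ge2$ disjoint intervals, the functional (\ref{def}) has exactly one critical point. Put
\begin{equation}\label{Z}
Z=\sum_{s_1,\dots,s_n=\pm}\ \prod_{i=1}^n\frac{\big|t_{i+1}^{-s_{i+1}}-t_i^{s_i}\big|}{|t_i^+-t_i^-|}.
\end{equation}
Then the critical value is
\begin{equation}\label{main}
\boxed{\ \Delta_W=\frac{c_L}6\log\frac{Z+\sqrt{Z^2-4(-1)^n}}2+\frac{c_M}6\,\frac{\D Z}{\sqrt{Z^2-4(-1)^n}}\ }
\end{equation}
\end{theorem}

Here $\D Z$ is obtained by multiplying each term of (\ref{Z}) by the sum of the ratios $x_{jk}/t_{jk}$ of its numerator factors, minus those of its denominator factors.

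\subsection{Derivation of equation (\ref{main})}

We use the identification of a signed Lorentzian length with the derivative of a hyperbolic length. For closed geodesics this idea is due to Goldman and Margulis \cite{GM}.

\paragraph{Step 1: the boost.}
The future unit timelike vectors form a hyperbolic plane whose ideal boundary is parametrized by $t$. The allowed vectors $v_i$ form the geodesic $\ell_i$ with ends $t_i^\pm$, and $\Delta\eta_i$ is the distance from $v_i$ to $v_{i+1}$. Let $z_i$ be arclength on $\ell_i$, and write $P(z;t)=\sum_i\Delta\eta_i$.

Consecutive geodesics are a distance $d>0$ apart. Measuring arclength from their common perpendicular gives
\[
\cosh\Delta\eta=\cosh d\cosh z\cosh z'-\sinh z\sinh z'\ \ge\ (\cosh d-1)\cosh z\cosh z' .
\]
Hence $P\to\infty$ as $|z|\to\infty$. The second variation of one side is
\[
\big[(a^2+b^2)\cosh\Delta\eta-2ab\big]/\sinh\Delta\eta ,
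\]
where $a$ and $b$ are the components of the endpoint velocities normal to that side. The side is transverse to both geodesics, so this form is positive definite in $(\dot z,\dot z')$.

Thus $P$ has a positive definite Hessian and a unique critical point $z^*(t)$, which is smooth in $t$. Write $\eta(t)=P(z^*;t)$. All the other geodesics lie on one side of $\ell_i$. Stationarity therefore says that the two sides meeting at $v_i$ obey the law of reflection in $\ell_i$.

\paragraph{Step 2: the length.}
Associate to a point $X$ the Lorentz generator $v\mapsto X\times v$. Since $k\times k'=-k$ and $k'^2=1$, it moves the ideal point $t$ with velocity
\[
(X\times k)\cdot k'=-k\cdot X .
\]
By (\ref{plane}), $X$ lies on $b_i$ exactly when its generator moves $t_i^\pm$ with velocities $x_i^\pm$.

Now displace all endpoints by $t_j\to t_j+\epsilon x_j$. To first order, the generator $X_i$ carries $\ell_i$ to the displaced geodesic and shifts arclength by $z_i\to z_i+\epsilon\zeta_i$. Moving $X_i$ along $b_i$ adds a translation along $\ell_i$, so $\zeta_i$ is an affine coordinate on $b_i$. If each $v_i$ moves with its own generator, then
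\[
\frac{d}{d\epsilon}(-v_i\cdot v_{i+1})=(v_i\times v_{i+1})\cdot(X_{i+1}-X_i),
\qquad\text{that is,}\qquad \frac{d\,\Delta\eta_i}{d\epsilon}=L_i .
\]
Summing over the sides gives $\sum_iL_i=\D P+\sum_i\zeta_i\,\partial_iP$, where $\partial_i=\partial/\partial z_i$.

\paragraph{Step 3: the extremum.}
Twelve times the functional is $c_LP+c_M(\D P+\sum_i\zeta_i\partial_iP)$. Varying the $\zeta_i$ gives $\partial_iP=0$, so $z=z^*$. Varying the $z_j$ then gives
\begin{equation}\label{crit}
\partial_j\D P+\sum_i\zeta_i\,\partial_i\partial_jP=0 .
\end{equation}
The Hessian is invertible, so the unique solution is $\zeta_i=\D z_i^*$. The critical value is
\begin{equation}\label{Keta}
\Delta_W=\frac{c_L\eta+c_M\D\eta}{12}=\K\,\frac\eta2 .
\end{equation}

\paragraph{Step 4: the trace.}
Choose a chart in which $t_1^-<t_1^+<\dots<t_n^+$. Put $\psi(t)=(1,t)$, $\psi_i^\pm=\psi(t_i^\pm)$ and $\langle\xi,\xi'\rangle=\det(\xi,\xi')$. Reflection in $\ell_i$ is represented by the matrix
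\begin{equation}\label{R}
R_i\,\xi=\frac{\psi_i^+\langle\psi_i^-,\xi\rangle+\psi_i^-\langle\psi_i^+,\xi\rangle}{\langle\psi_i^-,\psi_i^+\rangle},
\qquad R_i\psi_i^\pm=\pm\psi_i^\pm .
\end{equation}
By the law of reflection, $R_i$ fixes $v_i$ and maps the oriented geodesic containing side $i-1$ to the one containing side $i$. The product $R_n\cdots R_1$ therefore preserves the geodesic containing side $n$ and translates it by $\eta$. Its eigenvalues have moduli $e^{\pm\eta/2}$ and product $(-1)^n$.

Expanding the trace with (\ref{R}) gives the $2^n$ terms of (\ref{Z}). They all have the same sign, because the order of two points in different gaps does not depend on the $s_i$. Hence
\begin{equation}
Z=e^{\eta/2}+(-1)^ne^{-\eta/2}.
\end{equation}
Solving for $\eta$ and substituting in (\ref{Keta}) proves Theorem~\ref{th1}. \qed

\paragraph{Geometry of the extremum.}
Write $X_{i+1}-X_i=a_iv_i+L_iw_i+a'_{i+1}v_{i+1}$. In spacetime, side $i$ is the segment from $X_i+a_iv_i$ to $X_{i+1}-a'_{i+1}v_{i+1}$. The generator of its first point moves $v_i$ as $X_i$ does. It moves $v_{i+1}$ as $X_{i+1}$ does, up to a slide along the side. So, under the displacement of Step 2, the outgoing side rotates about $v_i$ at the rate $a_i$ relative to $\ell_i$. Likewise the incoming side rotates at the rate $-a_i'$.

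Equation (\ref{crit}) says that the law of reflection persists to first order, so $a_i=a_i'$. The half-turn about $b_i$, which reverses both normal directions, therefore maps the end of side $i-1$ to the start of side $i$. It also maps $w_{i-1}$ to $w_i$. This half-turn is the CPT reflection that glues a wedge to its conjugate in the canonical purification \cite{DF}. After these gluings the sides join into one straight line.

For $n=2$ the sides remain perpendicular to the $\ell_i$, so $a_i=0$. Both sides are then the common perpendicular of the two benches, which is the cross section of \cite{BCRS}.

\section{EWCS for $n$ disjoint intervals}\label{sec3}

We begin with $A_1=[t_1,t_2]$ and $A_2=[t_3,t_4]$. Put $\T=t_{12}t_{34}/(t_{13}t_{24})$ and $\X=\D\T$. Then $Z=2(1+\T)/(1-\T)$, and (\ref{main}) gives
\begin{equation}\label{two}
E_W=\frac{c_L}{12}\log\frac{1+\sqrt\T}{1-\sqrt\T}+\frac{c_M}{12}\frac{\X}{\sqrt\T(1-\T)} .
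\end{equation}
This is the result of \cite{BCRS}, with the length taken as signed, as it is in (\ref{S}). The final expressions of \cite{SK} are its leading part $-\frac12\K\log(1-\T)$ near $\T=1$.

Since $I=\K\log[\T/(1-\T)]$, the Markov gap is
\begin{equation}\label{gap2}
2E_W-I=\frac{c_L}3\log\Big(1+\frac1{\sqrt\T}\Big)-\frac{c_M}6\frac{\X}{\T(1+\sqrt\T)} .
\end{equation}
For $c_L=0$ this is equivalent to
\begin{equation}\label{nogo}
2E_W=\sqrt\T\;I .
\end{equation}
So in flat Einstein gravity $2E_W\ge I$ fails for \emph{every} pair of disjoint intervals with $I>0$. For $c_L>0$ it fails, again with $I>0$, once $c_M\X$ is large enough. This can be arranged at fixed $\T$ by moving one endpoint in retarded time. Any gap bound must therefore restrict the cut $x(t)$ of null infinity on which the intervals lie.

To find the restriction, take disjoint arcs $Y=[t_1,t_2]$ and $Y'=[t_3,t_4]$ of a cut, and define
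\begin{equation}
\chi(Y,Y')=\log\Big|\frac{t_{13}t_{24}}{t_{14}t_{23}}\Big|,\qquad
\I(Y,Y')=S_{13}+S_{24}-S_{14}-S_{23}=\K\,\chi(Y,Y').
\end{equation}
The quantity $\I$ is the mutual information of $Y$ and $Y'$ conditioned on the arc between them. As in kinematic space \cite{CLMS}, it is the integral of a density:
\begin{equation}\label{dens}
\I(Y,Y')=\frac16\int_Y\!\int_{Y'}\frac{\varpi(t,t')\,dt\,dt'}{(t-t')^2},\qquad
\varpi=c_L+c_M\Big[x'(t)+x'(t')-2\,\frac{x(t)-x(t')}{t-t'}\Big].
\end{equation}
The function $\varpi$ is M\"obius invariant. Strong subadditivity for adjacent arcs of the cut is the condition $\varpi\ge0$.

Extend side $i$ of the minimal hyperbolic polygon to the ideal boundary. Call its backward end $p_i\in C_i$ and its forward end $q_i\in C_{i+1}$. We assign these points their values of $x$ on the cut.

\begin{theorem}\label{th2}
For every $n\ge2$,
\begin{equation}\label{id}
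\Delta_W-I=\sum_{i=1}^n\Big[\K\log\big(1+e^{\chi_i}\big)+\I\big([p_i,t_i^+],\,[t_{i+1}^-,q_i]\big)\Big],
\end{equation}
where $\chi_i=\chi(C_i,[q_i,p_{i-1}])$ and $\D$ acts on the $p_i$ and $q_i$ as well as on the endpoints. For $n=2$ one has $q_i=p_{i-1}$, and the first term in the bracket equals $\frac{c_L}6\log2$.
\end{theorem}

\begin{proof}
Consider the following function of independent variables $t_i^\pm,p_i,q_i$:
\[
\Phi=\sum_i\log\left|\frac{\langle\psi(q_i),R_i\psi(p_{i-1})\rangle}{\langle\psi(q_i),\psi(p_i)\rangle}\right| .
\]
When the $p_i$ take their true values, $R_i\psi(p_{i-1})=\lambda_i\psi(p_i)$ for some numbers $\lambda_i$. Then $\Phi=\sum_i\log|\lambda_i|$ for all $q$. Each $R_i$ maps the complement of $C_i$ into the closure of $C_i$, so $p_n$ is the attracting fixed point of $R_n\cdots R_1$. Hence $\Phi=\eta/2$.

When the $q_i$ take their true values, use $\langle\xi,R_i\xi'\rangle=-\langle R_i\xi,\xi'\rangle$ and $R_i\psi(q_i)\propto\psi(q_{i-1})$. The dependence on $p$ then cancels around the cycle. So $\Phi$ is stationary in both $p$ and $q$. It follows that $\D\eta/2=\D\Phi$, whatever velocities are given to these points, and that $\Delta_W=\K\Phi$.

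By (\ref{R}), the $i$th numerator has modulus
\[
\frac{|q_i-t_i^+|\,|p_{i-1}-t_i^-|+|q_i-t_i^-|\,|p_{i-1}-t_i^+|}{|t_i^+-t_i^-|}
=\frac{|q_i-t_i^+|\,|p_{i-1}-t_i^-|}{|t_i^+-t_i^-|}\,\big(1+e^{\chi_i}\big).
\]
The two terms add because $q_i$ and $p_{i-1}$ both lie outside $C_i$. Shifting the index in the factor $|p_{i-1}-t_i^-|$ gives
\[
\Phi=\sum_i\Big[\log(1+e^{\chi_i})+\log\frac{|q_i-t_i^+|\,|p_i-t_{i+1}^-|}{|q_i-p_i|\,|t_i^+-t_{i+1}^-|}+\log\frac{|t_i^+-t_{i+1}^-|}{|t_i^+-t_i^-|}\Big].
\]
The middle term is $\chi([p_i,t_i^+],[t_{i+1}^-,q_i])$. Applying $\K$ to the sum of the last terms gives $I$. This proves (\ref{id}).

For $n=2$ the two sides lie on one geodesic, so $q_i=p_{i-1}$. These points move with the same velocity, and therefore $\chi_i=\D\chi_i=0$.
\end{proof}

\subsection{EWCS for $n$ disjoint intervals in the vacuum}

For Minkowski space, $M=-1$ and $J=0$, so $t=\tan(\phi/2)$. Each endpoint occurs once in the numerator and once in the denominator of each term of (\ref{Z}). We may therefore use (\ref{main}) with the replacements
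\begin{equation}
|t_{jk}|\to\Big|\sin\frac{\phi_{jk}}2\Big|,\qquad \D\to\sum_ju_j\frac{\partial}{\partial\phi_j}.
\end{equation}

As a check, take $n$ equally spaced gaps of angular size $2\theta$. Then $Z$ is the trace of the $n$th power of a $2\times2$ matrix with trace $2\sin\frac\pi n\cot\theta$ and determinant $-1$. This gives $\sinh(\eta/2n)=\sin\frac\pi n\cot\theta$. It agrees with the side length of a regular hyperbolic polygon whose circumradius $\rho$ obeys $\sinh\rho=\cot\theta$.

A smooth closed cut $u(\phi)$ defines a smooth vector field $x(t)$ on the projective line. The same is true in every BMS descendant of the vacuum. In the vacuum itself,
\begin{equation}\label{vac}
\varpi=c_L+c_M\Big[u'(\phi)+u'(\phi')-\big(u(\phi)-u(\phi')\big)\cot\frac{\phi-\phi'}2\Big].
\end{equation}
In particular $\varpi\ge0$ whenever $4|c_M|\max|u'|\le c_L$. Define
\begin{equation}\label{kappa}
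\gamma(y)=\log\frac{3+\cosh y}2-\frac{y\sinh y}{2(3+\cosh y)},\qquad \kappa=\min_{y\ge0}\gamma(y).
\end{equation}

\begin{theorem}\label{th3}
Let $c_L>0$, and fix a smooth closed cut. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Strong subadditivity holds on the cut, that is, $\varpi\ge0$.
\item[(b)] Every pair of disjoint intervals with $I>0$ obeys $2E_W-I\ge\frac{c_L}3\log2$.
\item[(c)] For every pair with $I>0$, $E_W$ does not decrease when either interval is enlarged along the cut.
\end{enumerate}
If they hold, then $E_W>0$ for every pair. Moreover, any $n\ge3$ disjoint intervals on the cut obey
\begin{equation}\label{bound}
\Delta_W-I\ \ge\ \frac{c_L}6\,n\kappa,\qquad \kappa\approx0.682 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Equivalence of (a) and (b).} By Theorem~\ref{th2}, the difference $2E_W-I-\frac{c_L}3\log2$ is a sum of two terms $\I(Y,Y')$. In each of them one arc lies in $C_1$ and the other in $C_2$. So (a) implies (b).

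Conversely, suppose that $\varpi(t,t')<0$. Take the two gaps to be small neighbourhoods of $t$ and $t'$. Then both terms are negative. On a smooth cut the ratios $x_{jk}/t_{jk}$ stay bounded, so $I\to+\infty$ as the gaps shrink. Hence (b) fails.

\emph{Equivalence of (a) and (c).} Put $y=\log[(1+\sqrt\T)/(1-\sqrt\T)]$, so that $E_W=\K y/2$. For $t_1<t_2<t_3<t_4$, direct differentiation gives
\[
-\frac{\partial y}{\partial t_1}=\sqrt{ab},\qquad
a=\int_{t_3}^{t_4}\frac{dt'}{(t_1-t')^2},\qquad b=\int_{t_2}^{t_4}\frac{dt'}{(t_1-t')^2}.
\]
Along the cut, $\frac d{dt_1}\D=(\D+x'(t_1))\frac{\partial}{\partial t_1}$. The operator $c_L+c_M(\D+x'(t_1))$, acting on $a$ or $b$, inserts $\varpi(t_1,t')$ under the integral. Therefore
\begin{equation}
-\frac{dE_W}{dt_1}=\frac{\sqrt{ab}}{24}\Big(\langle\varpi\rangle_{[t_3,t_4]}+\langle\varpi\rangle_{[t_2,t_4]}\Big),
\end{equation}
where the brackets are averages of $\varpi(t_1,t')$ with weight $(t_1-t')^{-2}$. The other endpoints follow by symmetry, so (a) implies (c).

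Conversely, suppose that $\varpi(t,t')<0$. Take $t_1=t$, and take $t_2,t_3,t_4$ close to $t'$ with $t_3-t_2\ll t_4-t_3$. Then $I>0$ and both averages are negative, so (c) fails.

\emph{The bound (\ref{bound}).} Assume (a). A M\"obius map brings any two disjoint arcs to the form $Y=[1,e^y]$, $Y'=[-e^y,-1]$ with $y>0$. For these arcs,
\begin{equation}\label{sym}
\chi(Y,Y')=2\log\cosh\frac y2 .
\end{equation}
Let $o(t)=[x(t)-x(-t)]/2t$. Evaluating the four ratios $x_{jk}/t_{jk}$ gives
\[
\D\chi=\tanh\frac y2\;\big[o(e^y)-o(1)\big],
\]
and hence $\D y=o(e^y)-o(1)$. From (\ref{dens}) we also have $\varpi(t,-t)=c_L+2c_M\,t\,o'(t)$. Integrating this against $dt/2t$ gives
\begin{equation}\label{key}
\frac{c_L}2\,y+c_M\D y=\int_1^{e^y}\varpi(t,-t)\,\frac{dt}{2t}\ \ge\ 0 .
\end{equation}
If $Y$ and $Y'$ are the two intervals, this $y$ is the one used above. So (\ref{key}) gives $E_W\ge c_Ly/24>0$.

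For any two disjoint arcs, (\ref{sym}) and (\ref{key}) give
\begin{equation}\label{loc}
6\,\K\log(1+e^\chi)=c_L\log\frac{3+\cosh y}2+\frac{\sinh y}{3+\cosh y}\,c_M\D y\ \ge\ c_L\,\gamma(y)\ \ge\ c_L\kappa .
\end{equation}
Apply this to each $\chi_i$ in (\ref{id}). The remaining terms of (\ref{id}) are nonnegative by (a), which proves (\ref{bound}).

\emph{The value of $\kappa$.} We have $\gamma(0)=\log2$ and $\gamma'=N(y)/[2(3+\cosh y)^2]$, where
\[
N(y)=(3+\cosh y)\sinh y-y(1+3\cosh y)=\sum_{j\ge1}\frac{4^j-6j}{(2j+1)!}\,y^{2j+1}.
\]
Only the first coefficient is negative. So $N/y^3$ is increasing and has a single positive zero $y_*$, at which $\gamma$ is minimal. Since $N(2)\approx-0.048$ and $N(2.1)\approx0.52$, we have $2<y_*<2.1$, and $|\gamma'|<10^{-3}$ on $[2,y_*]$. Finally $\gamma(2)\approx0.68186$, so $0.681<\kappa<0.682$.
\end{proof}

The hypothesis $c_L>0$ loses nothing of interest. Taking $t'\to t$ in (\ref{dens}) shows that (a) requires $c_L\ge0$. If $c_L=0$, the terms $\I(A_1,A_2)$ and $\I(C_1,C_2)$ are opposite in sign and both proportional to $\X$. Then (a) forces $\X=0$ for all quadruples of points, and $E_W$ and $I$ vanish identically. The Chern--Simons term is thus necessary for a nontrivial, strongly subadditive closed cut.

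\subsection{EWCS for $n$ disjoint intervals at a finite temperature}

A flat space cosmology has constant $M=(2\pi/\beta)^2$ and constant $J$. In (\ref{unif}) we can take $f=e^{2\pi\phi/\beta}$ and $g=J\phi/2M$. The cross section is then (\ref{main}) with
\begin{equation}
|t_{jk}|\to\Big|\sinh\frac{\pi\phi_{jk}}\beta\Big|,\qquad
\D\to\sum_j\Big(u_j+\frac{J\phi_j}{2M}\Big)\frac{\partial}{\partial\phi_j}.
\end{equation}
The case $n=2$, $J=0$ reduces near $\T=1$ to the thermal result of \cite{SK}.

Consider a straight cut $u=u_0+\lambda\phi$, and put $\nu=\lambda+J/2M$. On the plane it is $x=\nu\,t\log t$, plus a term linear in $t$ that drops out of all M\"obius invariant quantities. Extend it to the whole projective line as $x=\nu\,t\log|t|$. Then
\begin{equation}\label{fsc}
\varpi=c_L+c_M\nu\Big[2-\frac{t+t'}{t-t'}\log\Big|\frac t{t'}\Big|\Big].
\end{equation}
The subtracted term takes all values in $[0,\infty)$. So $\varpi\ge0$ exactly when
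\begin{equation}\label{window}
-\frac{c_L}2\le c_M\Big(\lambda+\frac J{2M}\Big)\le0 .
\end{equation}

The extended cut is not smooth at $t=0$ and $t=\infty$. However, written as a Minkowski cut $u(\phi)$, it is absolutely continuous. The condition $\varpi\ge0$ in the form (\ref{vac}) is affine in $u$ and invariant under rotations. Convolution with smooth positive kernels of unit mass therefore gives smooth cuts that obey (a) and converge uniformly to this one. Both $\Delta_W$ and $I$ depend only on the values of $x$ at the endpoints. Hence, for $c_L>0$, \emph{the bounds (b) and (\ref{bound}) hold at every temperature on the cuts (\ref{window})}.

The same cuts test the constant in (\ref{bound}). Let $n\ge3$. On a smooth cut, keep $C_1$ fixed and shrink the other gaps to points $\tau_2,\dots,\tau_n$. The connected phase then dominates, and $Z\to\infty$ with $\D\log Z$ bounded. It follows from (\ref{main}) that $\Delta_W-\K\log Z\to0$. From (\ref{Z}),
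\[
Z\prod_i\frac{|t_i^+-t_i^-|}{|t_i^+-t_{i+1}^-|}\ \to\ 2^{n-1}(1+e^\chi),\qquad \chi=\chi(C_1,[\tau_2,\tau_n]).
\]
The left side is smooth in the endpoints in this limit, so we may apply $\K$ to its logarithm. This gives
\begin{equation}
\Delta_W-I\ \to\ \frac{c_L}6(n-1)\log2+\K\log(1+e^\chi).
\end{equation}

At the lower edge $c_M\nu=-c_L/2$ of (\ref{window}) we have $\varpi(t,-t)=0$, so (\ref{key}) is an equality. Choose $C_1=(1,e^{y_*})$ and $[\tau_2,\tau_n]=[-e^{y_*},-1]$, and use the smooth approximations of this cut. We obtain strongly subadditive cuts on which $\Delta_W-I$ comes arbitrarily close to
\begin{equation}
\frac{c_L}6\big[(n-1)\log2+\kappa\big]\ <\ \frac{c_L}6\,n\log2 .
\end{equation}
So for each $n\ge3$ the best constant in (\ref{bound}) lies between $\kappa$ and $\log2-(\log2-\kappa)/n$. These two numbers differ by less than $2\%$.

\section{Conclusion}\label{sec4}

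We have extended the flat space EWCS from two intervals to any number, and evaluated it exactly in (\ref{main}). For two intervals, the Markov gap bound and monotonicity both fail on general cuts of null infinity. On a closed cut with $c_L>0$, each of them is equivalent to the explicit inequality $\varpi\ge0$. That inequality also gives a gap that grows linearly with the number of parties. Unlike the two-party bound, this one has a constant strictly below $\log 2$.

Several questions remain. We have not determined the exact optimal constant for $n\ge3$, and we have not treated winding cross sections. A replica derivation of (\ref{def}) for $n\ge3$ would identify it with a multipartite reflected entropy. Finally, our results hold within the swing surface dictionary. Recent work finds that swing surfaces do not arise as flat limits of Ryu--Takayanagi surfaces \cite{CP,MS}. Equation (\ref{nogo}) gives an independent constraint on their interpretation. Since the reflected entropy of a density matrix is at least its mutual information \cite{DF}, $2E_W$ and $I$ cannot be these two quantities when $c_L=0$ and $I>0$.

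\begin{appendices}
\section{Comparison of the actions of GMMG and TMG}\label{app}

We explain why the higher derivative terms enter the flat sector only through (\ref{cc}). The reduction is of a kind that is standard for Chern--Simons-like theories. The GMMG Lagrangian is \cite{Set}
\[
\mathcal L=-\sigma\,e\cdot R+\frac{\Lambda_0}6\,e\cdot e\times e+h\cdot T+\frac1{2\mu}CS(\omega)
-\frac1{m^2}\Big(f\cdot R+\frac12\,e\cdot f\times f\Big)+\frac\alpha2\,e\cdot h\times h,
\]
where $CS(\omega)=\omega\cdot d\omega+\frac13\,\omega\cdot\omega\times\omega$. In this appendix $f$ denotes the auxiliary one-form.

Assume, as in \cite{SK}, that Minkowski space solves the field equations with $h=He$ and $f=Fe$ for constants $H$ and $F$. Its torsion-free connection is $\Omega=\omega+\alpha He$. The equations are local and covariant, so every flat torsion-free pair $(e,\Omega)$, and in particular (\ref{bondi}), is also a solution.

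Substitute these relations in $\mathcal L$, with $e$ and $\Omega$ now arbitrary. Up to an exact form,
\[
CS(\Omega+a)=CS(\Omega)+2a\cdot R(\Omega)+a\cdot Da+\tfrac13\,a\cdot a\times a .
\]
Hence, for some constants $B_1$ and $B_2$,
\[
\mathcal L=-\Big(\sigma+\frac{\alpha H}\mu+\frac F{m^2}\Big)\,e\cdot R(\Omega)+\frac1{2\mu}CS(\Omega)+B_1\,e\cdot T(\Omega)+B_2\,e\cdot e\times e .
\]
Minkowski space is stationary for the full action, so it is stationary for this restricted one. Varying $e$ at $R=T=0$ gives $B_2=0$, and varying $\Omega$ gives $B_1=0$. What remains is the flat sector of TMG with a rescaled Einstein--Hilbert term. The TMG values $c_L=3/\mu G$ and $c_M=3/G$ therefore become (\ref{cc}).
\end{appendices}

\end{document}
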